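\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Sharp criteria for near-critical percolation with sparse reinforcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent renewal processes select columns and rows of the first quadrant of the square lattice. A site is open with probability $p\in(p_c,1)$ if both its column and its row are selected, and with probability $q$ otherwise. Borel, S\'a, Sanchis and Silva found conditions on the spacings that ensure or rule out percolation at some $q<p_c$, and at $q=p_c$. We give exact criteria.

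For arbitrary spacing laws, percolation occurs at some $q<p_c$ if and only if both laws have an exponential moment, or one is bounded and the other has finite mean. When both spacings are distributed as $\xi$, percolation occurs at $q=p_c$ if and only if
\[
\int_1^\infty \frac{t\,\bP(\xi>t)^2}{\E[\xi\wedge t]^2}\,dt<\infty .
\]
This condition is strictly weaker than finite mean, and it is not monotone in the law of $\xi$. We also show that the horizontally stretched square lattice has a supercritical phase as soon as the stretches have finite mean.
\end{abstract}

\noindent\textbf{MSC2020:} 60K35, 82B43, 82B27\\
\textbf{Keywords:} inhomogeneous percolation, renewal process, integral test, stretched lattice

\section{Introduction}
\subsection{Background and motivation}

Critical Bernoulli percolation on the square lattice has no infinite cluster. How large must a set be for an increase of the parameter on that set to create one? A single line is too small \cite{Z}, whereas a periodic set is enough, and even lowers the threshold on its complement \cite{AG}. Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{DHKS} proved that columns with geometric spacings also lower the threshold. Castro, Sanchis and Silva \cite{CSS} treated slabs, with power-law spacings of large index.

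Such results are closely tied to percolation on randomly stretched lattices. Hoffman \cite{H} proved that a supercritical phase survives geometric stretching in both directions. Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST2} showed that it disappears if the stretches are unbounded in one direction and have no exponential moment in the other. For stretching in one direction only, they proved in \cite{HSST} that a moment of order larger than one suffices, and asked whether the first moment is the exact condition. Guedes, Lima, S\'a and Sanchis \cite{GLSS} later weakened the hypothesis to $\E[\xi e^{c\sqrt{\log\xi}};\xi\ge1]<\infty$ for a large constant $c$.

Borel, S\'a, Sanchis and Silva \cite{BSSS} introduced a sparser model, in which only the intersections of the selected lines are reinforced. They proved that geometric spacings lower the threshold and that several classes of heavier tails do not. At the critical point, they proved percolation when the spacings have a moment of sufficiently high, unspecified order. They also proved its absence when the two spacing laws coincide and some moment of order less than one is infinite. They left open the optimal criterion, as well as monotonicity in the spacing law. These are the questions addressed here.

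\subsection{The model}

Let $(\xi^x_k)_{k\ge1}$ and $(\xi^y_k)_{k\ge1}$ be independent i.i.d.\ sequences of positive integers, distributed as $\xi^x$ and $\xi^y$. The selected columns, the selected rows and the \textbf{environment} are
\[
\cC=\Big\{\sum_{k\le n}\xi^x_k:n\ge0\Big\},\qquad \cR=\Big\{\sum_{k\le n}\xi^y_k:n\ge0\Big\},\qquad \Xi=\cC\times\cR .
\]
Under $\bP^\Xi_{p,q}$ the sites of $\Z_+^2$ are independently open, with probability $p$ on $\Xi$ and $q$ elsewhere. Let $p_c$ be the site percolation threshold of the square lattice and $o$ the origin. The model \textbf{percolates} at $(p,q)$ if $\bP^\Xi_{p,q}(o\leftrightarrow\infty)>0$ for almost every $\Xi$. It \textbf{does not percolate} if this probability vanishes for almost every $\Xi$.

For a spacing variable $\xi$ and $t>0$, set
\[
\bar F(t)=\bP(\xi>t),\qquad m(t)=\E[\xi\wedge t],\qquad a(t)=\frac{t\bar F(t)}{m(t)}\in[0,1].
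\]
We add an index $x$ or $y$ when the direction matters. Up to constants, $a(t)$ is the probability that a gap longer than $t$ starts in $[0,t]$. Since $m'=\bar F$,
\begin{equation}\label{logm}
\int_s^t a(u)\frac{du}{u}=\log\frac{m(t)}{m(s)}.
\end{equation}
In particular, $\E\xi<\infty$ if and only if $\int_1^\infty a(t)\,dt/t<\infty$, and in that case $a(t)\to0$.

\subsection{Results}
\subsubsection{Shift of the critical threshold}

The first theorem makes no assumption on the spacing laws. We say that $\xi$ has an exponential moment if $\E e^{c\xi}<\infty$ for some $c>0$.

\begin{theorem}\label{shift}
Let $p\in(p_c,1)$, and consider the following conditions:
\begin{itemize}
\item[(i)] both $\xi^x$ and $\xi^y$ have an exponential moment;
\item[(ii)] one of them is bounded and the other has finite mean.
\end{itemize}
\emph{(a)} If (i) or (ii) holds, the model percolates at $(p,p_c-\delta)$ for some $\delta>0$.\\
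\emph{(b)} If neither holds, the model does not percolate at $(p,q)$ for any $q<p_c$.
\end{theorem}

Part (a) is proved in \cite{BSSS} for geometric spacings. Part (b) is proved there, also for $p=1$, when one law has no exponential moment and the other is equal to it or geometric, and when both tails are eventually above every exponential. In general $p=1$ must be excluded, since for $\xi^y\equiv1$ it makes a whole axis open.

\subsubsection{Critical behavior}

\begin{theorem}\label{test}
Assume $\xi^x\stackrel d=\xi^y$, or more generally $c\bar F_x\le\bar F_y\le C\bar F_x$ for some $c,C>0$. Let $p\in(p_c,1]$. If
\begin{equation}\label{crit}
\int_1^\infty a_x(t)^2\,\frac{dt}{t}<\infty,
\end{equation}
then the model percolates at $(p,p_c)$. Otherwise it does not percolate at $(p,p_c)$.
\end{theorem}

For equal laws, Theorems~\ref{shift} and~\ref{test} give three regimes. With an exponential moment, the threshold in $q$ lies below $p_c$. With \eqref{crit} but no exponential moment, it equals $p_c$ and the transition is discontinuous. Without \eqref{crit}, there is no percolation at $p_c$.

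For $\bar F(t)\sim ct^{-\alpha}$, condition \eqref{crit} holds exactly when $\alpha\ge1$. For $\bar F(t)\sim t^{-1}\exp((\log t)^\beta)$ with $0<\beta<1$, we have $a(t)\sim\beta(\log t)^{\beta-1}$, so it holds exactly when $\beta<1/2$.

Theorem~\ref{test} follows from a result for general pairs of laws.

\begin{theorem}\label{pair}
There are universal constants $a_0,\gamma>0$ such that the following holds for all $p\in(p_c,1]$.
\begin{itemize}
\item[(a)] If $\int_1^\infty a_x(t)a_y(t)\,dt/t=\infty$, the model does not percolate at $(p,p_c)$.
\item[(b)] The model percolates at $(p,p_c)$ if $a_x(t),a_y(t)\le a_0$ for all large $t$ and
\begin{equation}\label{double}
\int_1^\infty\!\!\int_1^\infty\Big(\frac{s\wedge t}{s\vee t}\Big)^{\gamma}a_x(s)a_y(t)\,\frac{ds}{s}\frac{dt}{t}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

By \eqref{logm}, condition \eqref{double} holds as soon as one mean is finite. So any two laws with finite means give percolation at $(p,p_c)$. One of them may even be replaced by a power law of index $\alpha\in(1-a_0,1)$, for which $a(t)\to1-\alpha$. We do not obtain an exact criterion at $q=p_c$ for all pairs. In fact, the converse of (a) is false in general.

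Section~\ref{s:cross} proves the crossing estimate on which both existence results rest. Sections~\ref{s:shift} and~\ref{s:noshift} prove the two parts of Theorem~\ref{shift}, and Section~\ref{s:crit} proves Theorems~\ref{test} and~\ref{pair}. Section~\ref{s:further} disproves monotonicity in the spacing law and the converse of Theorem~\ref{pair}(a).

\section{Crossing estimates}\label{s:cross}
\subsection{Outline and notation}

The comparison with homogeneous percolation in \cite{DHKS,BSSS} requires all gaps in a box of side $L$ to be shorter than a small power of $L$. This is the source of the high moment assumption. We need to allow gaps as long as a small constant times $L$.

We therefore measure the effect of the reinforcement in a box, uniformly over boundary conditions. We show that it doubles from one scale to the next, even if a thin cross is discarded at every scale. Amplifying a difference of crossing probabilities across scales is an idea of Duminil-Copin, Manolescu and Tassion \cite{DMT}, who used it for homogeneous percolation. Here the amplification comes from block influences, and no separation of arms is needed.

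Distances are in the $\ell^\infty$ norm. Open paths use nearest-neighbor steps, while closed paths may also use diagonal steps. An \textbf{$n$-block} is a square $[in,(i+1)n)\times[jn,(j+1)n)\subset\Z^2$. For an interval or square $Q$ and odd $k$, we write $kQ$ for the concentric one that is $k$ times as long. Let $\cO(Q)$, respectively $\cO^*(Q)$, be the event that an open, respectively closed, circuit in $3Q\setminus Q$ surrounds $Q$. By duality, $\cO(Q)$ fails exactly when a closed path crosses this annulus.

We use the Harris inequality and the RSW bounds at $p_c$ \cite{Ru,K}. These say that a rectangle of bounded aspect ratio has an open crossing, and also a closed crossing, with probability bounded below. They give universal constants $c_0,C>0$ and $c\in(0,1)$ such that, at $p_c$:
\begin{itemize}
\item[(P1)] $\cO(Q)$ and $\cO^*(Q)$ have probability at least $c_0$;
\item[(P2)] a closed path joins a square of side $n$ to distance $N$ with probability at most $C(n/N)^c$;
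\item[(P3)] a closed path crosses an $N\times n$ rectangle lengthwise with probability at most $Ce^{-cN/n}$.
\end{itemize}
We also use the two-function OSSS inequality \cite[Section 3.3]{OSSS}. Let $F,g$ be $\{0,1\}$-valued functions on a finite product probability space. Let $I_i$ be the probability that resampling coordinate $i$ changes $F$. If a randomized algorithm determines $g$ and reads coordinate $i$ with probability $\delta_i$, then
\begin{equation}\label{osss}
|\Cov(F,g)|\le\sum_i\delta_iI_i .
\end{equation}

\subsection{Technical lemmas}

In this subsection $\Xi\subset\Z^2$ is deterministic and $p>p_c$. Let $\omega$ be critical percolation. Let $\zeta$ be an independent field of independent Bernoulli variables, with mean $(p-p_c)/(1-p_c)$ on $\Xi$ and $0$ elsewhere. Then $\omega\vee\zeta$ has law $\bP^\Xi_{p,p_c}$. We write $\eta^S$ and $\eta_S$ for a configuration $\eta$ with all sites of $S$ opened and closed, respectively.

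Let $V$ be finite. Choose two sets $A,Z\subset\Z^2\setminus V$ and a fixed configuration outside $V$. The indicator that no closed path joins $A$ to $Z$ is an increasing function $f$ on $\{0,1\}^V$, which we call a \textbf{$V$-test}. Fixing the sites of $V\setminus V'$ turns a $V$-test into a $V'$-test. A closed path cannot cross an open circuit, and it can be rerouted along a closed circuit. Hence
\begin{equation}\label{screen}
f(\eta_Q)=f(\eta)=f(\eta^Q)\qquad\text{if }3Q\subset V\text{ and }\eta\in\cO(Q)\cup\cO^*(Q).
\end{equation}
The gains from opening a set $S$ and from the reinforcement are
\[
\nu_f(S)=\E[f(\omega^S)-f(\omega)],\qquad \Gamma_f=\E[f(\omega\vee\zeta)-f(\omega)].
\]

\begin{definition}
Let $c_1=3^{-225}c_0$ and $\kappa=c_1/1800$. A square $Q$ is \textbf{$\Delta$-efficient} if $\Gamma_f\ge\Delta$ for every $5Q$-test $f$ with $\nu_f(Q)\ge\kappa$.
\end{definition}

\begin{lemma}\label{key}
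For all $M\ge1$ and $\theta>0$ there is $K_0=K_0(M,\theta)$ such that the following holds for all integers $K\ge K_0$, $n\ge1$ and all $\Delta\in(0,1]$. Let $S$ be a union of $Kn$-blocks $Q_i$, at most $M$ in number, and let $V\supset\bigcup_i5Q_i$. If every $n$-block in $\bigcup_i5Q_i$ is $\Delta$-efficient, then every $V$-test $f$ satisfies
\[
\nu_f(S)\le\Gamma_f+\theta\,(1+\Gamma_f/\Delta).
\]
\end{lemma}

\begin{proof}
Attach to each $n$-block $B$ an independent Bernoulli variable $\tau_B$ of mean $s$. On $B$, set $\eta=\omega\vee\zeta$ if $\tau_B=1$ and $\eta=\omega$ otherwise. Let $F=f(\eta)$. The function $s\mapsto\E F$ is nondecreasing, with total increase $\Gamma_f$. Fix $s\in[1/3,2/3]$ at which its derivative is at most $3\Gamma_f$. We regard the triple $(\omega|_B,\zeta|_B,\tau_B)$ as one coordinate, and write $I_B$ for its influence on $F$ as in \eqref{osss}.

Let $F^1_B$ and $F^0_B$ be the values of $F$ when $\tau$ is set to $1$, respectively $0$, on the $25$ blocks of $5B$. Put $G_B=\bP(F_B^1\ne F_B^0)$. Given that $F^1_B\ne F^0_B$, one of these $25$ variables is pivotal with probability at least $3^{-25}$. Russo's formula therefore gives
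\begin{equation}\label{sumG}
\sum_BG_B\le25\cdot3^{26}\,\Gamma_f .
\end{equation}

\noindent\textit{Step 1.} We claim that, if $B$ is $\Delta$-efficient and $15B\subset V$, then
\begin{equation}\label{local}
I_B\le\frac{4G_B}{\Delta}+\frac1{450}\sum_{B'\subset15B}I_{B'} .
\end{equation}
Fixing $\eta$ outside $5B$ turns $f$ into a random $5B$-test $h$, with $F^0_B=h(\omega)$ and $\E\Gamma_h=G_B$. By efficiency, $\nu_h(B)\le\Gamma_h/\Delta+\kappa\1\{h\text{ is not constant}\}$. Resampling $B$ changes $F^0_B$ with probability at most $2\E\nu_h(B)$, and $\bP(F\ne F^0_B)\le G_B$. Consequently
\begin{equation}\label{local1}
I_B\le2G_B+2\E\nu_h(B)\le\frac{4G_B}\Delta+2\kappa\,\E[f(\eta^{5B})-f(\eta_{5B})].
\end{equation}
Let $g$ and $g^*$ be the indicators of $\eta\in\cO(5B)$ and $\eta\in\cO^*(5B)$. Both have mean at least $c_1$, because $\tau$ vanishes on $15B$ with probability at least $3^{-225}$. By \eqref{screen}, $Fg=f(\eta^{5B})g$ and $Fg^*=f(\eta_{5B})g^*$. The Harris inequality then yields
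\[
\Cov(F,g)\ge c_1\E[f(\eta^{5B})-F],\qquad -\Cov(F,g^*)\ge c_1\E[F-f(\eta_{5B})].
\]
By \eqref{osss}, each left-hand side is at most $\sum_{B'\subset15B}I_{B'}$. Inserting this in \eqref{local1} proves \eqref{local}.

\medskip\noindent\textit{Step 2.} Let $\cN_l$ be the set of $n$-blocks contained in the $7ln$-neighborhood of $\bigcup_i3Q_i$, and let $\Sigma_l=\sum_{B\in\cN_l}I_B$. For $l<\lfloor K/7\rfloor$, summing \eqref{local} over $\cN_l$ and using \eqref{sumG} gives $\Sigma_l\le C\Gamma_f/\Delta+\Sigma_{l+1}/2$. Iterating, we obtain for large $K$
\begin{equation}\label{total}
\Sigma_0\le2C\Gamma_f/\Delta+25MK^2\,2^{-\lfloor K/7\rfloor}\le 2C\Gamma_f/\Delta+1 .
\end{equation}

\noindent\textit{Step 3.} Now let $g$ be the indicator of $\eta\in\bigcap_i\cO(Q_i)$. Applying \eqref{screen} to each $Q_i$ in turn gives $Fg=f(\eta^S)g$. Since $\omega\le\eta\le\omega\vee\zeta$, the Harris inequality implies
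\[
\Cov(F,g)\ge c_0^M\,\E[f(\eta^S)-F]\ge c_0^M(\nu_f(S)-\Gamma_f).
\]
We determine $g$ by an exploration as in \cite{DRT}. For each $i$, choose uniformly one of the $Kn$ concentric rings forming $3Q_i\setminus Q_i$. Explore the closed clusters of this annulus that meet the ring, reading a whole block whenever one of its sites is needed. By (P2), a block at distance $d$ from the ring is read with probability at most $C(n/(n+d))^c$. Averaging over the rings, each block of $\cN_0$ is read with probability at most $CMK^{-c}$, and no other block is read. Thus $\Cov(F,g)\le CMK^{-c}\Sigma_0$, and the lemma follows from \eqref{total}.
\end{proof}

The induction starts with a local modification of the kind used in \cite{AG}.

\begin{lemma}\label{base}
There is a universal $n_*$ such that, for $n\ge n_*$, every $n$-block $Q$ meeting $\Xi$ is $\Delta$-efficient with $\Delta=(p-p_c)\min(p_c,1-p_c)^{25n^2}$.
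\end{lemma}

\begin{proof}
Let $v\in Q\cap\Xi$, and let $f$ be a $5Q$-test with $\nu_f(Q)\ge\kappa$. It suffices to find one configuration in which $v$ is pivotal. For large $n$, (P2) provides a configuration $\eta$ with $f(\eta)=0$ and $f(\eta^Q)=1$ in which no closed path joins the $10$-neighborhood of a corner of $3Q$ to the boundary of $5Q$.

Take a closed path from $A$ to $Z$ in $\eta$, and let $x,z$ be its first and last sites in $3Q$. They lie on the outermost ring of $3Q$, far from the corners. They belong to different closed clusters of $\eta^Q$, so they are at distance at least $2$. Open all other sites of $3Q$. Now $f=1$, while $x$ is still joined to $A$ and $z$ to $Z$.

Draw two paths as follows. From $x$ and from $z$, take two steps straight inward, to the third ring. One of the two arcs of that ring between the points reached contains a whole side. Let $w$ be the orthogonal projection of $v$ on this side. Follow the arc from both ends up to the two neighbors of $w$. Then go inward along two parallel lines up to two opposite neighbors of $v$.

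The two paths are at distance at least $2$ from each other and meet the outermost ring only at $x$ and $z$. So $f$ remains $1$ when they are closed, and becomes $0$ when $v$ is closed as well.
\end{proof}

\begin{lemma}\label{step}
There is a universal integer $R\ge10$ with the following property. Let $Q$ be an $Rn$-block. Suppose that all $n$-blocks in $5Q$ are $\Delta$-efficient, except possibly those contained in one vertical or one horizontal strip, each of width $8n$. Then $Q$ is $\min(2\Delta,\kappa/4)$-efficient.
\end{lemma}

\begin{proof}
Write $R=DK$ with $D,K\ge20$, and $w=Kn$. Let $S$ be the union of the $w$-blocks $Q'\subset3Q$ for which $5Q'$ misses both strips. Then $3Q\setminus S$ lies in two strips of width $6w$. If $\omega^S\notin\cO(Q)$, their union contains a closed path of diameter at least $Dw-1$. This path crosses lengthwise one of at most $6D$ rectangles of size $\lfloor D/2-5\rfloor w\times6w$. By (P3) we can fix $D$ so that this has probability at most $\kappa/2$.

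Let $f$ be a $5Q$-test with $\nu_f(Q)\ge\kappa$. When $\omega^S\in\cO(Q)$, \eqref{screen} gives $f(\omega^S)\ge f(\omega^Q)$. Hence $\nu_f(S)\ge\kappa/2$. For $K\ge K_0(9D^2,\kappa/16)$, Lemma~\ref{key} gives
\[
\kappa/2\le\Gamma_f+\tfrac{\kappa}{16}(1+\Gamma_f/\Delta),
\]
which is impossible if $\Gamma_f<\min(2\Delta,\kappa/4)$.
\end{proof}

Fix $n_0\ge\max(n_*,R)$ and let $n_j=n_0R^j$. A \textbf{level-$j$ interval} is a set $[in_j,(i+1)n_j)$ with $i\in\Z$. As in \cite{HSST}, we label intervals recursively.

\begin{definition}
Given $\cC\subset\Z$, a level-$0$ interval is \textbf{good} if it meets $\cC$. A level-$(j+1)$ interval $I$ is \textbf{good} if the bad level-$j$ intervals in $5I$ all lie among eight consecutive ones. An interval that is not good is \textbf{bad}.
\end{definition}

By induction, the label of $I$ depends only on $\cC\cap7I$. It is good if $7I\subset\cC$, and bad if $7I\cap\cC=\emptyset$.

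\begin{proposition}\label{crossing}
For every $\theta>0$ there is an integer $K=K(\theta)\ge10$ such that the following holds for all $j\ge j_0(n_0,p)$ and all $\Xi=\cC\times\cR$. Let $Q=I\times J$ be a $Kn_j$-block. If all level-$j$ intervals in $3I$ are good for $\cC$, and all those in $3J$ are good for $\cR$, then $\bP^\Xi_{p,p_c}(\cO(Q))\ge1-\theta$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{base} and~\ref{step}, a product of two good level-$j$ intervals is $\min(2^j\Delta_0,\kappa/4)$-efficient, with $\Delta_0=\Delta_0(n_0,p)>0$. Choose $j_0$ with $2^{j_0}\Delta_0\ge\kappa/4$.

Take $K=5K'$, so that the annulus $V=3Q\setminus Q$ is five $K'n_j$-blocks thick. Let $S$ be its middle layer, made of $40$ such blocks. The function $f=\1_{\cO(Q)}$ is a $V$-test and $f(\omega^S)=1$. Hence $1-\bP^\Xi_{p,p_c}(\cO(Q))=\nu_f(S)-\Gamma_f$. By Lemma~\ref{key} with $\Delta=\kappa/4$, this is at most $\theta$ for large $K'$.
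\end{proof}

\subsection{Controlling the environment}

Let $U(t)=\E|\cC\cap[0,t]|$. The truncated spacings $\xi_k\wedge t$, summed until the renewal process first exceeds $t$, add up to a number in $[t,2t]$. Wald's identity gives Erickson's bounds \cite{E}:
\begin{equation}\label{wald}
t/m(t)\le U(t)\le2t/m(t).
\end{equation}
From now on we add all negative integers to $\cC$ and $\cR$, which changes nothing in $\Z^2_+$. A \textbf{gap} is the interval between two consecutive points of $\cC$, and it \textbf{starts} at the left one. Let $\cF_z$ be generated by the points of $\cC$ up to and including the first one in $[z,\infty)$. By the strong Markov property, for $r\ge1$,
\begin{equation}\label{gap}
\bP(\text{a gap longer than $r$ starts in }[z,z+t]\mid\cF_z)\le U(t)\bar F(r)\le\frac{2t}{r}\,\frac{m(r)}{m(t)}\,a(r).
\end{equation}

For a level-$j$ interval $I$, let $I^-$ be the level-$j$ interval just to the left of $7I$. We call $\hat I=I^-\cup7I$ the \textbf{window} of $I$. We say that $I$ is \textbf{defective} if it is bad and $\cC$ meets $I^-$. Clearly:
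\begin{itemize}
\item[(O)] If $I$ is bad and $z\in\cC$ lies to the left of $7I$, then $I$ is defective or a gap longer than $n_j$ starts in $[z,\min\hat I)$.
\end{itemize}
Assume that $a\le a_0$ on $[n_0,\infty)$, where $a_0\le(12800R^3)^{-1}$, and set
\[
b_j=64R\sum_{i=0}^j2^{i-j}a(n_i)\le128Ra_0 .
\]

\begin{lemma}\label{defect}
For every level-$j$ interval $I$, we have $\bP(I\text{ is defective}\mid\cF_{\min\hat I})\le b_j$.
\end{lemma}

\begin{proof}
For $j=0$, \eqref{gap} gives the bound $16a(n_0)\le b_0$. Let $I$ be a defective level-$(j+1)$ interval. If no gap longer than $n_j$ starts in $\hat I$, then every bad level-$j$ interval in $5I$ is defective by (O). Two of them have disjoint windows, since $I$ is bad. By \eqref{gap} and induction, the conditional probability is at most $16Ra(n_j)+25R^2b_j^2\le b_j/2\le b_{j+1}$.
\end{proof}

Together with (O) and \eqref{gap}, the lemma gives, for $t\ge n_j$,
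\begin{equation}\label{anybad}
\bP(\text{some bad level-$j$ interval meets }(-\infty,t])\le C(t/n_j)\,b_j .
\end{equation}

\section{Threshold shift - proof of Theorem \ref{shift}(a)}\label{s:shift}

As in \cite{DHKS,BSSS}, one renormalization step reduces the problem to a stretched lattice.

\subsection{Bond percolation on a stretched lattice}

Given positive sequences $g^x,g^y$ and $r\in(0,1)$, consider independent bond percolation on $\Z_+^2$ in which edges between columns $i-1$ and $i$ are open with probability $r^{g^x_i}$, and edges between rows $i-1$ and $i$ with probability $r^{g^y_i}$. We use Hoffman's theorem \cite{H} in the first-quadrant form of \cite[Lemma 1]{BSSS}; see also \cite{LSV,HSST2}.

\begin{lemma}[Hoffman]\label{hoffman}
There are $\rho_*,r_*\in(0,1)$ such that, if the $g^x_i,g^y_i$ are independent geometric variables with $\bP(g>l)=\rho_*^l$ for $l\ge0$, and $r\ge r_*$, then for almost all $(g^x,g^y)$ the origin lies in an infinite cluster with positive probability.
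\end{lemma}

Case (ii) requires the next result. Applied to i.i.d.\ stretches, it shows that a finite mean suffices for a supercritical phase, as asked in \cite{HSST}.

\begin{proposition}\label{layer}
Let $g^y\equiv1$ and $\limsup_n\frac1n\sum_{i\le n}g^x_i<A$. If $2(1-r)r^{-2A}<1$, then the origin lies in an infinite cluster with positive probability.
\end{proposition}

We compare the dual model with the layered Ising model of McCoy and Wu \cite{MW}. The computation uses the disorder variables of Kadanoff and Ceva \cite{KC}; see \cite{CHM} for their use in layered models.

\begin{lemma}\label{ising}
On $\{1,\dots,n\}\times\Z$, open horizontal edges with probability $t<1$ and vertical edges of column $i$ with probability $t_i<1$, independently. Then $z=(n,0)$ is connected to column $1$ with probability at most $t^{n-1}\prod_{i\le n}\frac{1+t_i}{1-t_i}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound on cylinders $\{1,\dots,n\}\times\Z/h\Z$ with $h\ge3$. Consider there the Ising model with horizontal couplings $\beta$ and vertical couplings $\beta_i$, where $\tanh\beta=t$ and $\tanh\beta_i=t_i$. Its correlations are the connection probabilities of a random-cluster measure that dominates our percolation \cite[Chapters 1 and 3]{G}. So it is enough to bound $\sum_y\langle\sigma_z\sigma_{1,y}\rangle$.

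Let $\mu_{i,y}=\exp(-2\sum_{j\le i}\beta_j\sigma_{j,y}\sigma_{j,y+1})$, with $\mu_{0,y}=1$, and put
\[
A_i=\sum_y\langle\sigma_z(\sigma_{i,y}+\sigma_{i,y+1})\mu_{i-1,y}\rangle,\qquad
B_i=\sum_y\langle\sigma_z(\sigma_{i,y}+\sigma_{i,y+1})\mu_{i,y}\rangle .
\]
Only configurations with $\sigma_{i,y}=\sigma_{i,y+1}$ contribute, so $A_i=e^{2\beta_i}B_i$.

For $i<n$ and any function $G$ of the spins, flipping $\sigma_{1,y},\dots,\sigma_{i,y}$ gives
\[
\langle G\mu_{i,y}\rangle=\langle\tilde G\,e^{-2\beta\sigma_{i,y}\sigma_{i+1,y}}\mu_{i,y-1}\rangle,
\]
where $\tilde G$ is $G$ after the flip. Take $G=\sigma_z(\sigma_{i,y}-t\sigma_{i+1,y})$. Since $(1+tu)e^{-2\beta u}=1-tu$ for $u=\pm1$, we get $\langle G(\mu_{i,y}+\mu_{i,y-1})\rangle=0$. Summing over $y$ yields $B_i=tA_{i+1}$.

Finally, $B_n=\sum_y\langle\sigma_z\sigma_{n,y}(\mu_{n,y}+\mu_{n,y-1})\rangle$. Flipping the whole of row $y$ shows that the terms with $y\ne0$ vanish. Moreover $\langle\mu_{n,y}\rangle\le1$: by the high-temperature expansion, changing the sign of some couplings cannot increase the partition function. Hence $B_n\le2$, and
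\[
2\sum_y\langle\sigma_z\sigma_{1,y}\rangle=A_1\le2t^{n-1}\prod_{i\le n}e^{2\beta_i}=2t^{n-1}\prod_{i\le n}\frac{1+t_i}{1-t_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{layer}]
Let $P_n=\prod_{i\le n}r^{g^x_i}$, so that $P_n\ge r^{An}$ for large $n$. If the cluster of $o$ is finite, a dual path joins the two axes. Let $E_n$ be the event that there is such a path whose largest abscissa is $n-\frac12$.

Except with probability $e^{-n}$, one of the lowest $\lceil n/P_n\rceil$ rows has its first $n$ edges open, and the path must stay below that row. Apply Lemma~\ref{ising} to the dual model, with $t=1-r$ and $t_i=1-r^{g^x_i}$. It gives
\[
\bP(E_n)\le e^{-n}+\lceil n/P_n\rceil\,2^n(1-r)^{n-1}/P_n,
\]
which is summable. So for some $N$, with positive probability no $E_n$ with $n>N$ occurs. Opening the first $N$ edges of the horizontal axis excludes the others, and the Harris inequality concludes the proof.
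\end{proof}

\subsection{The block construction}

\begin{proof}[Proof of Theorem~\ref{shift}(a)]
Both means are finite, so $a_x(t),a_y(t)\to0$. For large $n_0$, Lemma~\ref{defect} applies and $b^x_j,b^y_j\to0$. In case (ii) we assume that $\xi^y$ is the bounded variable and take $n_0$ above its bound, so that $b^y_j=0$. Set
\[
r=\max(r_*,0.9),\qquad p_G=1-(1-\sqrt r)^4,\qquad\pi=\sqrt{p_G},\qquad p_B=\pi(1-\pi)^{24}c_0/2 .
\]
Fix an integer $M$ with $r^M\le p_B$. Let $\theta=(1-\pi)^{25}/2$, $K=K(\theta)$ and $L=Kn_{j+1}$, with $j\ge j_0$ to be chosen large. Write $J_i=[iL,(i+1)L)$.

\medskip\noindent\textit{Step 1. The renormalized environment.} We describe it for $\cC$; the rows are treated in the same way. Put $X_i=0$ if no gap longer than $n_j$ starts in $J_i$ and no level-$j$ interval with window inside $J_i$ is defective. Otherwise put $X_i=1+\lceil G_i/L\rceil$, where $G_i$ is the length of the longest gap starting in $J_i$. Then $X_i$ is $\cF_{(i+1)L}$-measurable, and for $l\ge1$
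\[
\bP(X_i\ge l\mid\cF_{iL})\le\min\{3KRb_j,\ L\bar F((l-2)L)\},
\]
where $\bar F=1$ on $(-\infty,0]$. We may thus couple $(X_i)_{i\ge0}$ with i.i.d.\ variables $\tilde X_i\ge X_i$ whose tail is the right-hand side. As $j\to\infty$,
\[
\E\tilde X_0\le6KRb_j+\E[\xi;\xi>L]\to0 .
\]
In case (i) we also have $\E e^{\lambda\tilde X_0}\to1$ for every fixed $\lambda$.

Call $k$ \textbf{covered} if $k\in[i-2,i+\tilde X_i+2)$ for some $i\ge0$ with $\tilde X_i>0$. Suppose that $k$ is not covered. Then every level-$j$ interval in $5J_k$ meets $\cC$. A bad level-$j$ interval with window in $5J_k$ is therefore defective, so its window straddles a multiple of $L$. Only seven consecutive windows straddle each multiple. Since $K\ge10$, all level-$(j+1)$ intervals in $3J_k$ are good.

Let $1\le k_0<k_1<\cdots$ be the positive uncovered indices, and $\ell_i=k_i-k_{i-1}-1$. The $\ell_i$ are i.i.d., and for all $\lambda>0$
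\[
\bP(\ell_1\ge l)\le\bP\big(5(\tilde X_1+\dots+\tilde X_l)\ge l\big)\le\big(e^{-\lambda}\E e^{5\lambda\tilde X_0}\big)^l .
\]
In case (i), choose $\lambda$ and then $j$ so that this is at most $\rho_*^{Ml}$ in both directions. Then $g_i=1+M\ell_i$ is dominated by the geometric variable of Lemma~\ref{hoffman}.

In case (ii) we have $g^y\equiv1$. The covered column indices have upper density at most $5\E\tilde X_0$. So for large $j$, almost surely $\limsup\frac1n\sum_{i\le n}g^x_i<3$. Note that $2(1-r)r^{-6}<1$.

\medskip\noindent\textit{Step 2. The renormalized percolation.} Choose $\delta>0$ with $9L^2\delta\le\min(\theta,c_0/2)$, and work under $\bP^\Xi_{p,p_c-\delta}$. Call $Q=J_k\times J_{k'}$, with $k,k'\ge1$, a \textbf{node} if both indices are uncovered. By Proposition~\ref{crossing} and (P1), $\cO(Q)$ has probability at least $1-2\theta$ for nodes, and at least $c_0/2$ for all blocks.

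To remove the dependence we use the thinning idea of \cite{LSS}. Declare $Q$ \textbf{occupied} if $\cO(Q)$ occurs and an independent coin of bias $\pi$ succeeds. Condition on the configuration outside $3Q$ and on the status of any finite set of other blocks. Only $24$ of these blocks depend on sites of $3Q$. Each occupied one imposes an increasing event, and each vacant one contributes a weight in $[1-\pi,1]$. By the Harris inequality, the conditioning reduces $\bP(\cO(Q))$, and increases $\bP(\cO(Q)^c)$, by at most a factor $(1-\pi)^{-24}$. Hence the occupied blocks dominate an independent field with parameter $p_G$ on nodes and $p_B$ elsewhere.

Represent the variable of each node as the maximum of four independent Bernoulli$(\sqrt r)$ variables, one per direction. Join two consecutive nodes of a row or column if their variables facing each other equal $1$ and the $\ell$ blocks between them are occupied. These events are independent and have probability at least $rp_B^\ell\ge r^{1+M\ell}$.

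By Lemma~\ref{hoffman} in case (i), and Proposition~\ref{layer} in case (ii), for almost every $\Xi$ there is an infinite path of occupied blocks with positive probability. Open circuits around adjacent blocks intersect, so there is then an infinite open cluster. By the Harris inequality, it contains $o$ with positive probability.
\end{proof}

\section{No threshold shift - proof of Theorem \ref{shift}(b)}\label{s:noshift}

We begin with a lemma on large gaps, which is also used in Section~\ref{s:crit}. Its last assertion is a classical result of Kesten.

\begin{lemma}\label{common}
Let $\lambda\ge2$. If $\int_1^\infty a_xa_y\,dt/t=\infty$, then almost surely there are arbitrarily large $t$ such that $(t/\lambda,t]$ misses both $\cC$ and $\cR$. If $\E\xi^x=\infty$, the same holds for $\cC$ alone.
\end{lemma}

\begin{proof}
In each direction, let $Z_t$ be the indicator that a gap longer than $t$ starts in $[0,t/\lambda]$. There is at most one such gap, so $\E Z_t=U(t/\lambda)\bar F(t)$. By \eqref{wald}, $a(t)/\lambda\le\E Z_t\le2a(t)$.

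Let $V(t)=t/m(t)$, which satisfies $tV'(t)=(1-a(t))V(t)$. For $s<t$, put $e(s,t)=(1-a(s))V(s)/V(t)$, so that $\int_1^te(s,t)\,ds/s\le1$. Distinguishing whether the same gap serves for $s$ and $t$, we get
\[
\E Z_sZ_t\le U(s/\lambda)\bar F(t)+\E Z_s\,\E Z_t\le2a(t)\Big(\frac{V(s)}{V(t)}+2a(s)\Big)\le2a(t)\big(3a(s)+e(s,t)\big).
\]
The last bracket is at most $3$. By independence,
\[
\E[Z^x_sZ^y_sZ^x_tZ^y_t]\le4a_x(t)a_y(t)\big(9a_x(s)a_y(s)+3e_x(s,t)+3e_y(s,t)\big).
\]
For $1\le t_0<T$, let $Y=\int_{t_0}^TZ^x_tZ^y_t\,dt/t$ and $J=\int_{t_0}^Ta_xa_y\,dt/t$. Then $\E Y\ge J/\lambda^2$ and $\E Y^2\le8J(9J+6)$. Apply the Cauchy--Schwarz inequality and let $T\to\infty$. With probability at least $1/(72\lambda^4)$, we have $Z^x_tZ^y_t=1$ for some $t\ge t_0$.

Since $t_0$ is arbitrary, the event in the lemma has positive probability. By the Hewitt--Savage law it has probability one. For the last assertion, repeat the argument with $Z^y\equiv a_y\equiv1$ and $e_y\equiv0$, using \eqref{logm}.
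\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}(b)]
Fix $q<p_c$. In homogeneous percolation at $q$, a given site has an open path to distance $n\ge0$ with probability at most $e^{-c_2(n+1)}$, where $c_2>0$ \cite{K}. By the Harris inequality, with probability $c_3>0$ no site $(u,0)$ with $u\ge0$ has an open path to distance $u$. By duality:
\begin{itemize}
\item[(S)] In a square without reinforced sites, a closed path joins a given corner to the opposite vertical side with probability at least $c_3$.
\end{itemize}
As in \cite{HSST,HSST2,BSSS}, we exhibit rectangles that the cluster of $o$ is unlikely to leave. Up to symmetry, the failure of (i) and (ii) leaves two cases.

\medskip\noindent\textit{Case 1: $\E\xi^x=\infty$.} Fix $\lambda\ge2$ with $(1-p)^{1/\lambda}\ge e^{-c_2/8}$. By Lemma~\ref{common}, applied with $2\lambda$, there are arbitrarily large integers $t$ with $\cC\cap(t/\lambda,t]=\emptyset$. Consider $[0,t]\times[0,e^{c_2t/4}]$. It has an open horizontal crossing with probability at most $Ce^{c_2t/4-c_2t/2}\to0$.

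The rectangle contains at least $e^{c_2t/4}/(2t)$ disjoint squares of full width. In each one, close the bottom row up to abscissa $t/\lambda$ and use (S) beyond it. This produces a closed horizontal crossing with probability at least $c_3(1-p)e^{-c_2t/8}$. So the probability of an open vertical crossing also tends to zero.

\medskip\noindent\textit{Case 2: both means are finite, $\xi^x$ is unbounded, and $\xi^y$ has no exponential moment.} Let $Q$ be a $w^2$-block such that at most one selected column meets $5Q$. Except with probability $9w^4e^{-c_2w}$, every open path in $3Q$ that avoids this column has diameter less than $w-1$. An open path in $3Q$ of diameter at least $w^2$ must then stay within distance $w$ of the column. It therefore crosses vertically $w-3$ consecutive disjoint $(2w+1)\times w$ rectangles centered on the column. By (S), each of them has a closed horizontal crossing with probability at least $(1-p)c_3^2$. So the probability of such a path tends to zero as $w\to\infty$, uniformly in the environment.

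These block events are finitely dependent. The usual Peierls argument gives $w$ and $c_4>0$ with the following property. Inside any vertical strip whose selected columns are at least $5w^2$ apart, a site is joined to distance $n$ with probability at most $Ce^{-c_4n}$.

We have $\bP(\xi^x\ge5w^2)>0$ and $\E\xi^x<\infty$. Hence, for some $c_5>0$ and with probability tending to one, $[0,T]$ contains $c_5\log T$ consecutive spacings of length at least $5w^2$. With $\beta=c_4c_5/2$, the annealed probability of an open horizontal crossing of $[0,T]\times[0,T^\beta]$ thus tends to zero.

Since $\xi^y$ has no exponential moment, $\bar F_y(2c_2^{-1}\log T)\ge T^{-\beta/2}$ along a sequence $T\to\infty$. Along this sequence, with probability tending to one, the first $T^\beta/(2\E\xi^y)$ row spacings fit in $[0,T^\beta]$ and one of them exceeds $2c_2^{-1}\log T$. An open vertical crossing then has probability at most $C/T$. So the annealed probability of $\{o\leftrightarrow\infty\}$ is zero.
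\end{proof}

\section{Critical behavior - proof of Theorems \ref{test} and \ref{pair}}\label{s:crit}

\begin{proof}[Proof of Theorem~\ref{pair}(a)]
By Lemma~\ref{common}, almost surely infinitely many disjoint sets $[0,t]^2\setminus[0,t/2]^2$ contain no reinforced site. We conclude as in \cite{BSSS}. By RSW, each of them independently contains a closed path joining the axes with probability bounded below. So the cluster of $o$ is almost surely finite.
\end{proof}

For part (b), we show that closed paths joining the axes occur at only finitely many scales. The probabilities of one large defect per scale need not be summable. We must therefore show that such a path requires a defect in each direction, at comparable scales. To do so, we follow the path outward from one of its endpoints.

\subsection{Half-annuli}

Let $N\ge2$ be an integer such that, for every $L$, a closed path crosses an $NL\times4L$ rectangle horizontally with probability at most $R^{-3}/4$ at $p_c$. Let $\theta=R^{-3}/(8N+4)$, $K=K(\theta)$ and $L_i=Kn_i$. For a level-$i$ interval $I$ with left endpoint $u$, define
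\[
D(I)=[u-NL_i,u+NL_i]\times[0,L_i),\qquad D'(I)=[u-2NL_i,u+2NL_i]\times[0,4L_i).
\]
Let $\cX(I)$ be the event that a closed path in $D'(I)\setminus D(I)$ joins a neighbor of $D(I)$ to the left, right or top side of $D'(I)$. If $I'$ is the level-$(i+1)$ interval containing $I$, then $D'(I)\subset D(I')$. So the events $\cX$ of nested intervals are independent under $\bP^\Xi_{p,p_c}$.

Call $I$ \textbf{clear} if all level-$i$ intervals within distance $3NL_i$ of it are good for $\cC$. Call level $i$ \textbf{spoiled} if some level-$i$ interval in $[L_i,4L_i)$ is bad for $\cR$. There is a universal $\rho\in(1/2,1)$ such that, for $i\ge j_0$,
\begin{equation}\label{annulus}
\bP^\Xi_{p,p_c}(\cX(I))\le\begin{cases}R^{-3}&\text{if $I$ is clear and level $i$ is not spoiled},\\ \rho&\text{in all cases}.\end{cases}
\end{equation}
The second bound follows from RSW. For the first, a path reaching the left or right side crosses one of two $NL_i\times4L_i$ rectangles. A path reaching the top prevents $\cO(Q)$ for one of at most $4N+2$ blocks $Q$ of side $L_i$ at heights $[2L_i,3L_i)$. Proposition~\ref{crossing} applies to each of these blocks.

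\subsection{Counting the spoiled levels}

Let $\lambda=\rho^{1/2}R\in(1,R)$. For $j\le k$, let $W$ be the number of spoiled levels in $(j,k]$, and write $d=k-j$ and $\bar b=\max_{j\le i\le k}b^y_i$.

\begin{lemma}\label{spoiled}
There is a universal $C_1$ such that, if $R^{a_0}\le\rho^{-1/4}$, then $\E\lambda^W\le(1+C_1\bar b)^{d+1}$.
\end{lemma}

\begin{proof}
In this proof all notions refer to $\cR$. Put $t_j=0$, and $t_i=L_i-4n_i$ for $i>j$. For $i>j$, the level-$i$ intervals in $[L_i,4L_i)$ have their windows in $[t_i,t_{i+1})$. Let $\chi_i$ be the indicator that one of them is defective, and let $\chi_j=0$. For $j\le i\le k$, set
\[
W_i=\chi_i+\#\{l\in[i,k]:\text{a gap longer than $n_l$ starts in }[t_i,t_{i+1})\}.
\]
By (O) with $z=0$, we have $W\le\sum_iW_i$. Also, $W_i$ is $\cF_{t_{i+1}}$-measurable.

Condition on $\cF_{t_i}$. By Lemma~\ref{defect}, $\chi_i=1$ with probability at most $3K\bar b$. By \eqref{logm}, $m(n_l)\le R^{a_0(l-i)}m(n_i)$. So by \eqref{gap}, a gap longer than $n_l$ starts in $[t_i,t_{i+1})$ with probability at most $2KR\cdot R^{-(1-a_0)(l-i)}\bar b$. Since $\lambda R^{a_0-1}\le\rho^{1/4}$,
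\[
\E[\lambda^{W_i}\mid\cF_{t_i}]\le1+3K\lambda\bar b+2KR\lambda^2\bar b\sum_{l\ge i}\rho^{(l-i)/4}=1+C_1\bar b .
\]
Successive conditioning completes the proof.
\end{proof}

We now fix $a_0\le(12800R^3)^{-1}$ so small that $R^{a_0}\le\rho^{-1/4}$ and $1+128RC_1a_0\le\rho^{-1/4}$. Then
\begin{equation}\label{moments}
\E\lambda^W\le C\rho^{-d/4},\qquad \E[\lambda^W;W\ge1]\le\frac{\lambda}{\lambda-1}\big(\E\lambda^W-1\big)\le C(d+1)\rho^{-d/4}\,\bar b .
\end{equation}
We define $\gamma$ by $R^{-\gamma}=\rho^{1/5}$.

\subsection{Building the cluster}

\begin{proof}[Proof of Theorem~\ref{pair}(b)]
Take $n_0$ so large that $a_x,a_y\le a_0$ on $[n_0,\infty)$. Let $r_k=5NL_k$. For $k>j_0$, let $\cB_k$ be the event that a closed path in $\Z^2_+$ with diameter in $[r_k,r_{k+1})$ joins a site $(u,0)$ to a site $(0,v)$. Necessarily $u,v<r_{k+1}$. We show that $\sum_k\E\,\bP^\Xi_{p,p_c}(\cB_k)<\infty$.

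Let $I_i(u)$ be the level-$i$ interval containing $u$. Let $j_x(u)$ be the largest $i\in(j_0,k]$ for which $I_i(u)$ is not clear, with $j_x(u)=j_0$ if there is none. Define $j_y(v)$ in the same way from $\cR$. By symmetry, it suffices to treat the part $\cB'_k$ of $\cB_k$ in which $j_x(u)\le j_y(v)$.

\medskip\noindent\textit{Step 1. Decomposition.} Suppose that $j_x(u)=j$, and use the notation $d,W,\bar b$ from above. The path realizes $\cX(I_i(u))$ for all $i\in(j,k]$. These events depend on $u$ only through $I_j(u)$. By \eqref{annulus}, their intersection has probability at most
\[
\Pi_j=\rho^WR^{-3(d-W)}\le(\rho^{1/2}/R)^d\lambda^W .
\]
Let $Y_j$ be the number of level-$j$ intervals in $[0,r_{k+1})$ on which $j_x=j$. Let $\cE_j$ be the event that $j_y(v)\ge j$ for some $v\in[0,r_{k+1})$. The variable $Y_j$ depends only on $\cC$, while $\Pi_j$ and $\cE_j$ depend only on $\cR$. Hence
\begin{equation}\label{decomp}
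\E\,\bP^\Xi_{p,p_c}(\cB'_k)\le\sum_{j=j_0}^k\E Y_j\;\E[\Pi_j;\cE_j].
\end{equation}
We always have $Y_j\le CR^d$. So by \eqref{moments}, the term $j=j_0$ is at most $C\rho^{(k-j_0)/4}$.

\medskip\noindent\textit{Step 2. The columns.} We claim that $\E Y_j\le CR^db^x_j$ for $j>j_0$. For $j=k$ this follows from \eqref{anybad}.

Let $j<k$, and let $I$ be an interval counted by $Y_j$. Some level-$j$ interval within distance $3NL_j$ of $I$ is bad. On the other hand, the level-$(j+1)$ interval containing $I$ is clear, so its translate by $-2NL_{j+1}$ is good. Therefore $\cC$ has a point to the left of $I$ at a distance between $NL_{j+1}$ and $3NL_{j+1}$. By (O), within distance $3NL_{j+1}$ of $I$ there is a defective level-$j$ interval or the start of a gap longer than $n_j$. By Lemma~\ref{defect} and \eqref{gap}, this has probability at most $Cb^x_j$. The claim follows.

\medskip\noindent\textit{Step 3. The rows.} For $j>j_0$, \eqref{anybad} gives $\bP(\cE_j)\le C\sum_{i=j}^kR^{k-i}b^y_i\le CR^d\bar b$. Separating the cases $W=0$ and $W\ge1$ and using \eqref{moments},
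\[
\E[\Pi_j;\cE_j]\le CR^{-2d}\bar b+C(d+1)\rho^{d/4}R^{-d}\bar b\le C\rho^{d/5}R^{-d}\,\bar b .
\]

\noindent\textit{Step 4. Summation.} Insert these bounds in \eqref{decomp}, use $\bar b\le\sum_{i=j}^kb^y_i$, and sum over $k$:
\[
\sum_{k>j_0}\E\,\bP^\Xi_{p,p_c}(\cB'_k)\le C+C\sum_{j\le i}R^{-\gamma(i-j)}b^x_jb^y_i\le C+C'\sum_{i,j\ge0}R^{-\gamma|i-j|}a_x(n_j)a_y(n_i).
\]
The second inequality uses the definition of $b_j$ and $R^\gamma<2$. Since $a(t)/t$ is nonincreasing, $a(n_j)\le Ra(t)$ for $t\in[n_j/R,n_j]$. So the last sum is finite by \eqref{double}.

Thus $\sum_k\bP^\Xi_{p,p_c}(\cB_k)<\infty$ for almost every $\Xi$. For such $\Xi$ and some $k_1$, with positive probability no $\cB_k$ with $k\ge k_1$ occurs. By the Harris inequality, we may also require $[0,r_{k_1}]^2$ to be open. Then no closed path joins the axes, and by duality the cluster of $o$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
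Comparable tails give comparable functions $a_x$ and $a_y$. If \eqref{crit} fails, Theorem~\ref{pair}(a) applies. Suppose that it holds. Since $a(s)\ge a(t)/2$ for $s\in[t/2,t]$, we have $a_x(t),a_y(t)\to0$. Condition \eqref{double} follows from $2a_x(s)a_y(t)\le a_x(s)^2+a_y(t)^2$. So Theorem~\ref{pair}(b) applies.
\end{proof}

\section{Further developments}\label{s:further}
\subsection{Failure of monotonicity}

Making the spacings stochastically smaller can destroy percolation.

\begin{proposition}
There are spacing variables $\xi\le\xi'$ such that, for all $p>p_c$, the model with law $\xi'$ in both directions percolates at $(p,p_c)$, while the model with law $\xi$ does not.
\end{proposition}

\begin{proof}
Let $\bP(\xi'>t)\sim t^{-1}\log t$. For this law $a(t)\sim2/\log t$, so \eqref{crit} holds. Obtain $\xi$ by rounding $\xi'$ down to a sequence of integers $1=h_1<h_2<\cdots$. Choose the sequence so that $t_i=h_{i+1}-1$ satisfies $t_i\bP(\xi'>t_i)\ge h_i$. For $\xi$ we have $\bar F(t_i)=\bP(\xi'>t_i)$ and $m(t_i)\le h_i+t_i\bar F(t_i)$. Hence $a(t_i)\ge1/2$ for all $i$, and \eqref{crit} fails.
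\end{proof}

\subsection{Very different spacing laws}

For $\xi^x\equiv1$, both integrals in Theorem~\ref{pair} vanish. The next result therefore shows that the converse of part (a) is false, and that the hypothesis $a_x,a_y\le a_0$ cannot be removed from part (b).

\begin{proposition}
For every $p\in(p_c,1)$ there is a law for $\xi^y$ such that, whatever the law of $\xi^x$, the model does not percolate at $(p,p_c)$.
\end{proposition}

\begin{proof}
First reinforce the whole strip $\Z_+\times[0,H]$ and nothing else. We check, in the spirit of \cite{Z}, that the cluster of $o$ is finite. Let $\ell$ be the line at height $H+1$. By RSW, with probability at least $c>0$ a closed path joins the vertical axis to $\ell$ inside $(0,H+1)+([0,2n]^2\setminus[0,n]^2)$. Condition on the innermost such path.

Consider the dyadic half-annuli of radius at most $n/2$ around its endpoint on $\ell$. Independently and with probability bounded below, each contains a closed arc outside the path that joins it to $\ell$. Each site of $\ell$ reached in this way has a closed vertical segment below it with probability $(1-p)^{H+1}$. So for large $n$, the axes are joined by a closed path with probability at least $c/2$. The scales $n=4^k$ use disjoint sets of sites, so the cluster of $o$ is almost surely finite. Let $\Phi(H)>H$ be a distance that it reaches with probability at most $1/H$.

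Now let $\bP(\xi^y=h_i)=2^{-i}$ for $i\ge1$, where $h_1=1$, $H_i=4^ih_i$ and $h_{i+1}>\Phi(H_i)$. By Markov's inequality, with probability at least $1-2^{-i}$ one of the first $4^i$ spacings exceeds $h_i$. In that case $\cR$ misses $(H_i,\Phi(H_i)]$. The annealed probability of $\{o\leftrightarrow\infty\}$ is thus at most $2^{-i}+1/H_i$ for every $i$.
\end{proof}

\subsection{Final discussion}

Theorems~\ref{shift}--\ref{pair} remain true if each reinforced site is retained independently with a fixed positive probability. The percolation statements follow from \cite[Section 5.1]{BSSS}, and the others from monotonicity in $\Xi$.

The case $q=p_c$ remains open for general pairs of laws. A natural example is $\E\xi^x<\infty$ with $\bar F_y(t)\sim t^{-\alpha}$ and $\alpha<1$. Theorem~\ref{pair} gives percolation for $\alpha$ close to $1$. We expect the exact range of $\alpha$ to involve arm exponents of critical percolation, which play no role in Theorems~\ref{shift} and~\ref{test}.

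\end{document}
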